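\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\para}[1]{\par\vspace{3mm}\noindent{\bf #1.}\ }
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\bf {\Large STRUCTURE CONSTANTS OF}\\[2mm]
{\Large THE QUANTUM LIE ALGEBRAS}\\[3mm]
{\large ASSOCIATED TO ALL SIMPLE LIE ALGEBRAS}}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
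The quantum Lie algebra $\Lq(g)$ is a deformation of the Lie algebra $g$
inside $U_q(g)$, with the adjoint action as its product. We express all its
structure constants through the root system, by one set of closed formulas
valid for every simple $g$. Chevalley's integer $N_{\al\be}$ becomes
$q^{\si(\al,\be)}[N_{\al\be}]_q$, where $\si$ is an explicit sum over the
positive roots. The averages of the left and right quantum roots turn out to
be additive only in type $A$. We also obtain a form of $\Lq(g)$ over
$\ZZ[q^{\pm1/2}]$, and determine for every field and every value of $q$
whether its specialization is simple.
\end{quote}

\para{1}
A simple Lie algebra can be written down directly from its root system. In a
Chevalley basis \cite{Che} the constant $N_{\al\be}$ is read off, up to sign,
from a root string, and closed expressions for the signs are also available
\cite{GL,Geck}. For the quantum Lie algebras $\Lq(g)$ of Delius and
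H\"uffmann \cite{DH}, the structure constants have so far been found one type
at a time. Some cases of small rank, including $C_2$ and $G_2$, were obtained
by computer \cite{DH}. Delius, H\"uffmann, Gould and Zhang \cite{DHGZ} treated
$gl_n$ and $sl_n$, and Delius, Gardner and Gould \cite{DGG} the series $B$,
$C$, $D$. Both calculations go through the vector representation. For $E_8$,
Zinn-Justin \cite[Lemma 2]{ZJ} described the corresponding trilinear form.
Its values on root vectors are signed powers of $q$, with exponents defined by
longest chains in a partially ordered set of triples of roots. We know of no
such formulas for $E_6$, $E_7$ or $F_4$, nor of any that is independent of the
type.

Here we determine the structure constants for all simple $g$ at once. The
central relation is
\begin{equation}\label{main}
[X_\al\circ X_\be]=q^{\si(\al,\be)}\,[N_{\al\be}]_q\,X_{\al+\be},
\end{equation}
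where, for simply-laced $g$, the exponent is a count of positive roots $\de$:
\begin{equation}\label{count}
2\si(\al,\be)=\#\{\de>0:(\al,\de)<0<(\be,\de)\}
-\#\{\de>0:(\be,\de)<0<(\al,\de)\}.
\end{equation}
The complete result is Theorem \ref{thm1} in paragraph 10. We show that the
ratio of any two of the constants in \eqref{main} is a product of so special a
form that its first order term in $q-1$ determines it, and we compute that
term from the classical $r$-matrix. This requires the inspection of root
systems of rank at most three only. Two applications follow. A lattice
property of the quantum roots of $sl_n$ was found in \cite{DHGZ}, where it was
suggested that it belongs to the simply-laced algebras. Theorem \ref{thm2}
shows that it belongs to type $A$ alone. Theorem \ref{thm3} extends $\Lq(g)$
to arbitrary fields and arbitrary values of $q$, roots of unity included, and
decides when it is simple.

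\para{2}
Until paragraph 13, $g$ is a complex simple Lie algebra of rank at least two.
It has root system $R$, Weyl group $W$, simple roots $\al_i$, highest root
$\psi$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. We normalize
$(\al,\al)=2d_\al$, with $d_\al=1$ for short roots and $d_\al=d$ for long
roots. If $d=1$, every root counts as both short and long. Put
$d_i=d_{\al_i}$ and $a_{ij}=(\al_i,\al_j)/d_i$, and write $i\sim j$ for
adjacent nodes of the Dynkin diagram. For roots $\al,\de$ let
\[
p_\de(\al)=\max\{k\in\ZZ:\al+k\de\in R\}.
\]
We fix any Chevalley basis $e_\al$, $h_i=h_{\al_i}$. Thus
$[e_\al,e_{-\al}]=h_\al$ is the coroot, and if $\al+\be\in R$ then
$[e_\al,e_\be]=N_{\al\be}e_{\al+\be}$ with $|N_{\al\be}|=p_{-\al}(\be)+1$.
This number is at most $3$, and it is $1$ when $\al$ is long.

We work over $\CC[[t]]$, with $q=e^t$, $q_i=q^{d_i}$ and
\[
[k]_q=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad [k]_i=[k]_{q_i},\qquad
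\{k\}=q^k+q^{-k}.
\]
A tilde denotes $q$-conjugation, $t\mapsto-t$. The $t$-adically complete
algebra $U_q(g)$ \cite{Dri,Jim} has generators $x_i^\pm,h_i$, which reduce to
$e_{\pm\al_i},h_i$ at $t=0$. They satisfy
\[
[h_i,h_j]=0,\qquad [h_i,x_j^\pm]=\pm a_{ij}x_j^\pm,\qquad
[x_i^+,x_j^-]=\de_{ij}[h_i]_i
\]
and the quantum Serre relations. With $K_i=q_i^{h_i/2}$, the Hopf structure is
that of \cite{DHGZ}: the $h_i$ are primitive and
\[
\Delta(x_i^\pm)=x_i^\pm\ot K_i^{-1}+K_i\ot x_i^\pm,\qquad
S(x_i^\pm)=-q_i^{\mp1}x_i^\pm .
\]
The adjoint action is $x\circ y=\sum x_{(1)}yS(x_{(2)})$. We write $U_i$ for
the subalgebra generated by $x_i^\pm,h_i$. If $w_0$ is the longest element of
$W$, then $\tau=-w_0$ permutes the simple roots. The same letter denotes the
resulting automorphisms of $g$ and of the Hopf algebra $U_q(g)$.

\para{3}
We use the definition of \cite{DH,DHGZ}.

\begin{definition}
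A \underline{quantum Lie algebra} $\Lq(g)$ is a $\circ$-submodule of $U_q(g)$,
free of finite rank over $\CC[[t]]$, such that
\begin{enumerate}
\item setting $t=0$ identifies $\Lq(g)/t\Lq(g)$ with $g\subset U(g)$,
\item $\Lq(g)$ is stable under the diagram automorphisms and under the
$q$-conjugated antipode and Cartan involution.
\end{enumerate}
Its \underline{quantum Lie bracket} is $[a\circ b]=a\circ b$.
\end{definition}

\noindent{\bf Remark:} Delius and Gould \cite{DG} proved that $\Lq(g)$ exists
for every simple $g$, that it is unique up to isomorphism, and that its
bracket is $q$-antisymmetric. Of property 2 we need only the stability under
$\tau$.

\medskip
Write $L=\Lq(g)$. Following \cite{DG}, we regard the bracket as a module map
$L\ot L\to L$. For $a,b$ of weights $\al,\be$ this says that $[a\circ b]$ has
weight $\al+\be$ and that
\begin{equation}\label{leib}
x_i^\pm\circ[a\circ b]=q^{-(\be,\al_i)/2}[(x_i^\pm\circ a)\circ b]
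+q^{(\al,\al_i)/2}[a\circ(x_i^\pm\circ b)].
\end{equation}
The bracket commutes with $\tau$ and reduces to the Lie bracket at $t=0$.

\begin{lemma}\label{unique}
Every module map $L\ot L\to L$ commuting with $\tau$ is a
$\CC[[t]]$-multiple of the bracket.
\end{lemma}

\begin{proof}
The space $\mathrm{Hom}_g(g\ot g,g)$ is spanned by the Lie bracket, except for
$sl_n$ with $n\ge3$, where one must add the traceless anticommutator (see
\cite[Section 3]{DG}). The latter is odd under $\tau$. So the statement holds
at $t=0$. Subtract a multiple of the bracket, divide by $t$, and repeat.
\end{proof}

\para{4}
As a module, $L$ is the unique deformation of the adjoint representation
\cite[Section 2]{DG}. It has a basis of weight vectors $X_\al,H_i$, reducing
to $e_\al,h_i$, in which
\begin{equation}\label{action}
\begin{gathered}
x_i^\pm\circ X_\al=[N_{\pm\al_i,\al}]_i\,X_{\al\pm\al_i}
\quad(\al\pm\al_i\in R),\\
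x_i^\pm\circ X_{\mp\al_i}=\pm H_i,\qquad
x_i^\pm\circ H=\mp\hat\al_i(H)X_{\pm\al_i}\quad(H\in\cH),
\end{gathered}
\end{equation}
and $x_i^\pm\circ X_\al=0$ otherwise. Here $\cH$ is the span of the $H_j$, and
for a root $\al$ the linear form $\hat\al$ on $\cH$ is given by
$\hat\al(H_j)=[\al(h_j)]_j$.

Indeed, Lusztig \cite[Theorem 0.6]{Lus} constructs a basis in which
\eqref{action} holds with all the integers replaced by their absolute values
and all the signs in the coefficients dropped. Normalize it so that $X_\psi$
reduces to $e_\psi$. Every basis vector is reached from $X_\psi$ by lowering
operators, whose coefficients at $t=0$ agree up to sign with those of the
Chevalley basis. So Lusztig's basis reduces to $\pm e_\al,\pm h_i$, and
changing signs gives \eqref{action}. In the same way $\tau X_\psi=\pm X_\psi$
implies that $\tau$ acts on our basis by the same signed permutation as on the
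Chevalley basis. Note that $[N_{\pm\al_i,\al}]_i=[N_{\pm\al_i,\al}]_q$.

We remain free to multiply all basis vectors by one element of $1+t\CC[[t]]$.
This preserves \eqref{action} and multiplies all structure constants by that
element. We call it rescaling.

For fixed $i$, the $U_i$-module $L$ is the direct sum of the trivial module
$\ker\hat\al_i\subset\cH$ and of the following submodules, which we call
\underline{$i$-strings}. One is $V_i$, the span of $X_{\al_i},H_i,X_{-\al_i}$.
Each of the others is spanned by the $X_\al$ with $\al$ in one $\al_i$-string
of roots different from $\pm\al_i$. In every $i$-string, $x_i^\pm$ sends a
basis vector to the next one, if there is one, with a coefficient $\pm1$,
$\pm[2]_i$ or $\pm[3]_i$.

\para{5}
We next define the exponents in \eqref{main} and show that they are correct to
first order.

\begin{lemma}\label{endlemma}
Let $\al,\be,\ga=\al+\be$ and $\de$ be roots. At least one of the six vectors
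$\al\pm\de$, $\be\pm\de$, $\ga\pm\de$ lies outside $R\cup\{0\}$.
\end{lemma}

\begin{proof}
Suppose not. Then none of $\al,\be,\ga$ is $\pm\de$, so all six vectors are
roots. The parallelogram law gives $d_\al+d_\de\le d$, and likewise for $\be$
and $\ga$. Hence $d>1$, the roots $\al,\be,\ga,\de$ are short, and
$(\al,\be)=-1$. If $d=3$, then $\pm\al,\pm\be,\pm\ga$ are all the short roots
of $G_2$, leaving none for $\de$. If $d=2$, the inequalities are equalities, so
$\al\pm\de$ and $\be\pm\de$ are long and $(\be,\de)=0$. The long root
$\al+\de$ then has scalar product $-1$ with $\be$, whereas this product must
be divisible by $d$.
\end{proof}

Put $\ka_\de(\al)=p_\de(\al)\,(p_{-\de}(\al)+1)$. This is the eigenvalue of
$\mathrm{ad}\,e_{-\de}\,\mathrm{ad}\,e_\de$ on $e_\al$. It vanishes exactly
when $\al+\de\notin R\cup\{0\}$.

\begin{definition}\label{defsigma}
For roots $\al,\be,\ga=\al+\be$ and $\de$ let
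\[
\si_\de(\al,\be)=\begin{cases}
\ka_\de(\ga)-\ka_\de(\be)&\text{if }\ka_\de(\al)=0,\\
\ka_\de(\al)-\ka_\de(\ga)&\text{if }\ka_\de(\be)=0,\\
\ka_\de(\al)-\ka_\de(\be)&\text{if }\ka_\de(\ga)=0.
\end{cases}
\]
If no case applies to $\de$, then one applies to $-\de$ by Lemma
\ref{endlemma}, and we put $\si_\de=-\si_{-\de}$. The \underline{exponent} of
the pair $\al,\be$ is
\[
\si(\al,\be)=\frac12\sum_{\de>0}d_\de\,\si_\de(\al,\be).
\]
\end{definition}

With $E=\mathrm{ad}\,e_\de$ and $F=\mathrm{ad}\,e_{-\de}$ we claim that
\begin{equation}\label{sigmadelta}
[Fe_\al,Ee_\be]-[Ee_\al,Fe_\be]=\si_\de(\al,\be)\,[e_\al,e_\be].
\end{equation}
Write the two brackets on the left as $A[e_\al,e_\be]$ and $A'[e_\al,e_\be]$.
Applying $FE$ to $[e_\al,e_\be]$ gives
$A+A'=\ka_\de(\ga)-\ka_\de(\al)-\ka_\de(\be)$. In the first case $A'=0$, and
in the second $A=0$. In the third $[Ee_\al,e_\be]=[e_\al,Ee_\be]=0$, and
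applying $F$ gives $A'=-\ka_\de(\al)$ and $A=-\ka_\de(\be)$. Since the left
side of \eqref{sigmadelta} is odd in $\de$, the claim follows. It also shows
that the cases of the definition agree where they overlap, and that
$\si_{-\de}=-\si_\de$ always. Consequently
\begin{equation}\label{odd}
\si(\be,\al)=\si(-\al,-\be)=-\si(\al,\be).
\end{equation}

\begin{lemma}\label{first}
Identify $L$ with $g[[t]]$ by means of the bases. After a rescaling, for
$a,b\in g$,
\[
[a\circ b]\equiv[a,b]+\frac t2\sum_{\de>0}d_\de
\Big(\big[[e_{-\de},a],[e_\de,b]\big]-\big[[e_\de,a],[e_{-\de},b]\big]\Big)
\pmod{t^2}.
\]
\end{lemma}

\begin{proof}
The coefficients in \eqref{action} are even in $t$. So modulo $t^2$ the
generator $x_i^\pm$ acts on $L$ as $x=e_{\pm\al_i}$, and on $L\ot L$ as
\[
x\ot1+1\ot x+\tfrac12td_i\,(h_i\ot x-x\ot h_i).
\]
The classical $r$-matrix
$r=\sum_{\de>0}d_\de(e_\de\ot e_{-\de}-e_{-\de}\ot e_\de)$ is $\tau$-invariant
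and gives the standard cobracket \cite{Dri},
\[
[x\ot1+1\ot x,\,r]=d_i\,(x\ot h_i-h_i\ot x).
\]
Hence the action of $1-tr/2$ followed by the Lie bracket is a module map
modulo $t^2$. This map is the right side of the assertion. It differs from the
quantum Lie bracket by $t$ times a $g$-module map commuting with $\tau$, that
is, by $t$ times a multiple of the Lie bracket. A rescaling removes the
difference.
\end{proof}

\para{6}
For roots $\al,\be$ with $\al+\be\in R$ we define $\nu(\al,\be)\in\CC[[t]]$ by
\[
[X_\al\circ X_\be]=\nu(\al,\be)\,q^{\si(\al,\be)}[N_{\al\be}]_q\,X_{\al+\be}.
\]
By Lemma \ref{first} and \eqref{sigmadelta}, $\nu(\al,\be)\equiv1\pmod{t^2}$.
The next lemma takes us from first order to all orders.

\begin{lemma}\label{hexagon}
Let $\al,\be$ and $\al',\be'$ be two pairs of roots whose sums are roots. Then
$\nu(\al',\be')=\nu(\al,\be)$ in each of the following cases:

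\noindent a) $\al'=w\al$ and $\be'=w\be$, where $w\in W$ or $w=-1$;

\noindent b) $\al'-\al$ and $\be'-\be$ are integer multiples of the same short
root.
\end{lemma}

\begin{proof}
Since both values of $\nu$ are $1$ modulo $t^2$, it is enough to show that
their ratio has the form $\pm q^s$.

Fix $i$, and let $V,V',V''$ be the $i$-strings containing
$X_\al,X_\be,X_{\al+\be}$. The bracket followed by the projection onto $V''$
is a $U_i$-module map $V\ot V'\to V''$. Let $\Pi$ be the set of
$(u,v)\in\ZZ^2$ for which
\[
\al+u\al_i,\qquad \be+v\al_i,\qquad \al+\be+(u+v)\al_i
\]
are weights of $V,V',V''$ respectively. For such a point let $C(u,v)$ be the
matrix element of our map between the basis vectors of these weights. The set
$\Pi$ is cut out by bounds on $u$, $v$ and $u+v$. It therefore consists of the
lattice points of a convex polygon, possibly a segment or a point, whose sides
run along the triangular grid with cells
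\[
\{(u,v),(u+1,v),(u,v+1)\}\quad\text{and}\quad\{(u,v),(u-1,v),(u,v-1)\}.
\]
Suppose that such a cell has at least two vertices in $\Pi$. Then $V$ and $V'$
contain basis vectors $a,b$ of weights $\al+u\al_i$, $\be+v\al_i$. Apply
\eqref{leib} to them, with $x_i^+$ for the first kind of cell and $x_i^-$ for
the second. This gives a linear relation among the values of $C$ at those
vertices which lie in $\Pi$, and each coefficient has the form $\pm q^s[k]_i$
with $k\in\{1,2,3\}$.

Two consecutive lattice points on the boundary of the polygon belong to a cell
whose third vertex is outside $\Pi$. For that cell the relation has only two
terms. Walking along the boundary, we see that the values of $C$ at any two
boundary points differ by a factor
\begin{equation}\label{factor}
\pm q^s\,[2]_i^{\,y}\,[3]_i^{\,z},\qquad y,z\in\ZZ .
\end{equation}
By Lemma \ref{endlemma} with $\de=\al_i$, every point of $\Pi$ at which all
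three weights are roots is a boundary point. So if $\al'-\al$ and $\be'-\be$
lie in $\ZZ\al_i$, the structure constant of $\al',\be'$ is \eqref{factor}
times that of $\al,\be$. Setting $t=0$ gives
$|N_{\al'\be'}/N_{\al\be}|=2^y3^z$, which determines $y$ and $z$.

If $\al',\be'$ are the images of $\al,\be$ under the simple reflection $s_i$,
then $|N_{\al'\be'}|=|N_{\al\be}|$ and $y=z=0$. This proves a) for $w\in W$.
The automorphism $\tau$ changes the structure constants by signs only, so a)
holds also for $-1=\tau w_0$. In b) we may now assume that the short root is a
simple root $\al_i$. Then $q_i=q$, and since both values of $|N|$ lie in
$\{1,2,3\}$, we have
$[2]_q^{\,y}[3]_q^{\,z}=\pm[N_{\al'\be'}]_q/[N_{\al\be}]_q$, as required.
\end{proof}

\para{7}
We now show that $\nu$ is constant. Regard it as a function of triples of
roots $(\al,\be,\ga)$ with $\al+\be+\ga=0$. The triple
$(-\al,-\ga,-\be)=(-\al,\be+\al,\ga+\al)$ is congruent to $(\al,\be,\ga)$
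modulo $\ZZ\al$, and if $\al$ is long it is the reflection of $(\al,\be,\ga)$
in $\al$. In either case Lemma \ref{hexagon} applies, and after a change of
sign it gives $\nu(\al,\be,\ga)=\nu(\al,\ga,\be)$. The same argument works in
the other two positions, so $\nu$ is a symmetric function.

Every triple is $W$-conjugate to one in the plane of two adjacent simple roots
\cite[VI, \S1.7]{Bou}. Up to order, sign and the Weyl group, there is one
triple in $A_2$, one in $B_2$, and there are three in $G_2$, distinguished by
the lengths of the roots. If $\al,\be$ are the short and the long simple root
of $G_2$, the three are linked by the following congruences modulo $\ZZ\al$:
\begin{align*}
(\be,\ 3\al+\be,\ -3\al-2\be)&\equiv(\al+\be,\ 2\al+\be,\ -3\al-2\be),\\
(\al,\ \be,\ -\al-\be)&\equiv(\al,\ \al+\be,\ -2\al-\be).
\end{align*}
Thus $\nu$ takes one value for each edge of the Dynkin diagram. Two edges with
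a common node form a diagram $A_3$, $B_3$ or $C_3$. In $A_3$ their planes are
$W$-conjugate. In $B_3$ and $C_3$ we have, in the usual coordinates,
\begin{align*}
B_3:&\quad(\ep_1-\ep_2,\ \ep_2+\ep_3,\ -\ep_1-\ep_3)\equiv
(\ep_1-\ep_2,\ \ep_2,\ -\ep_1),\\
C_3:&\quad(\ep_1+\ep_2,\ \ep_3-\ep_1,\ -\ep_2-\ep_3)\equiv
(\ep_1+\ep_2,\ \ep_2-\ep_1,\ -2\ep_2),
\end{align*}
modulo the short roots $\ep_3$ and $\ep_2-\ep_3$ respectively. The triples on
the left belong to the single edge and those on the right to the double edge.
Since the diagram is connected, $\nu$ is constant.

We rescale by $\nu^{-1}$, which does not disturb Lemma \ref{first}. This fixes
the basis and proves \eqref{main}.

\para{8}
The left and right \underline{quantum roots} are the linear forms on $\cH$
defined by $[H\circ X_\al]=l_\al(H)X_\al$ and
$[X_\al\circ H]=-r_\al(H)X_\al$. To find them we use the $sl_2$ example of
\cite{DH}. From $x_i^\pm\circ y=x_i^\pm yK_i-q_i^{\mp1}K_iyx_i^\pm$ one checks
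that the elements
\[
K_i^{-1}x_i^+,\qquad q_ix_i^+x_i^--q_i^{-1}x_i^-x_i^+,\qquad K_i^{-1}x_i^-
\]
transform under $U_i$ exactly as $X_{\al_i},H_i,X_{-\al_i}$ do. Their action
on an $i$-string $V$ is therefore a $U_i$-module map $V_i\ot V\to V$. If $V$
has rank greater than one, this map is non-zero at $t=0$, and by the
Clebsch--Gordan rule every module map $V_i\ot V\to V$ is a multiple of it. If
$V$ has rank one, all such maps vanish. So the $V$-component of the bracket on
$V_i\ot V$ is this map times a scalar $c_V$. For $X_\al\in V$ and
$p_\pm=p_{\pm\al_i}(\al)$ we obtain
\begin{equation}\label{WE}
l_\al(H_i)=c_V\big(q_i[p_-]_i[p_++1]_i-q_i^{-1}[p_+]_i[p_-+1]_i\big).
\end{equation}
Comparing $[X_{\pm\al_i}\circ X_\al]$ with \eqref{main} gives
\begin{equation}\label{cV}
c_V\,q_i^{\mp1}=q^{\si(\pm\al_i,\al)+(\al,\al_i)/2}
\qquad\text{if }\al\pm\al_i\in R.
\end{equation}
This determines $l_\al(H_i)$ for $\al\ne\pm\al_i$. In particular, for
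$i\sim j$,
\begin{equation}\label{mij}
l_{\pm\al_i}(H_j)=\pm q^{\pm m_{ij}}\hat\al_i(H_j),\qquad
m_{ij}:=\si(\al_j,\al_i)+\tfrac12(\al_i,\al_j),
\end{equation}
while $l_{\pm\al_i}(H_j)=0$ for distinct non-adjacent nodes.

For $V=V_i$, \eqref{WE} says that $l_{\pm\al_i}(H_i)=\pm q_i^{\pm1}\lambda_i$
for some $\lambda_i$. If $H\in\ker\hat\al_i$, then $[H\circ\,\cdot\,]$
commutes with $x_i^\pm$ by \eqref{leib}, and so $l_{\al_i}(H)=l_{-\al_i}(H)$.
It follows that $l_{\al_i}-l_{-\al_i}=\lambda_i\hat\al_i$. Evaluation at $H_j$
gives $\lambda_i=\{m_{ij}\}$ for every $j\sim i$. Hence $m_i:=|m_{ij}|$ does
not depend on the neighbour $j$, and
\begin{equation}\label{simple}
l_{\pm\al_i}(H_i)=\pm q_i^{\pm1}\{m_i\},\qquad
l_{\al_i}-l_{-\al_i}=\{m_i\}\,\hat\al_i .
\end{equation}

Let $a\mapsto a^q$ be the map on $L$ which $q$-conjugates the coefficients in
our basis. It commutes with the $x_i^\pm$ and with $\tau$. Therefore
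$a\ot b\mapsto-[b^q\circ a^q]^q$ satisfies \eqref{leib} and commutes with
$\tau$. By \eqref{main} and \eqref{odd} it agrees with the bracket on
$X_\al\ot X_\be$ when $\al+\be\in R$, so by Lemma \ref{unique} it is the
bracket. Together with \eqref{WE}--\eqref{simple} and \eqref{odd} this gives
\begin{equation}\label{right}
r_\al(H_i)=\widetilde{l_\al(H_i)}=-l_{-\al}(H_i).
\end{equation}

\para{9}
The brackets with values in $\cH$ can be recovered from the quantum roots by
means of an invariant bilinear form, as was observed in \cite{DGG}. Define $B$
on $L$ by
\begin{equation}\label{killing}
B(X_\al,X_{-\al})=\frac{q^{-(\rho,\al)}}{[d_\al]_q},\qquad
B_{ij}=B(H_i,H_j)=\frac{[(\al_i,\al_j)]_q}{[d_i]_q[d_j]_q}
=\frac{\hat\al_i(H_j)}{[d_i]_q},
\end{equation}
with all other pairs of basis vectors orthogonal. This form is
$\tau$-invariant and is non-degenerate at $t=0$. It is also a module map, that
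is, the right side of \eqref{leib} vanishes when $B$ replaces the bracket. For
the pairs $H_j,X_{\mp\al_i}$, in either order, this is immediate from
\eqref{action}. For the pairs $X_\al,X_{-\al-\de}$ with $\de=\pm\al_i$ the
powers of $q$ agree, and the condition is
\[
[N_{\de\al}]_q[d_\al]_q=-[N_{\de,-\al-\de}]_q[d_{\al+\de}]_q .
\]
This holds at $q=1$ by the invariance of the classical form. All four integers
have absolute value $1$, $2$ or $3$, so the factors on the two sides agree up
to order and sign, and it holds for all $q$.

By Lemma \ref{unique} and the non-degeneracy of $B$, every invariant and
$\tau$-invariant trilinear form is a multiple of $B([a\circ b],c)$. Evaluating
on $X_\al,H_i,X_{-\al}$ and using \eqref{right}, we conclude that
\begin{equation}\label{assoc}
B(a,[b\circ c])=B([a\circ b],c).
\end{equation}
Let $H^k$ be the basis of $\cH$ dual to the $H_k$, and put
$Y_\al=\sum_kl_\al(H_k)H^k$. Then \eqref{assoc} on $H_k,X_\al,X_{-\al}$ gives
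\begin{equation}\label{XX}
[X_\al\circ X_{-\al}]=q^{-(\rho,\al)}\,Y_\al/[d_\al]_q .
\end{equation}
Applying $x_j^+$ to $[H_i\circ X_{-\al_j}]=l_{-\al_j}(H_i)X_{-\al_j}$, we find
\begin{equation}\label{HH}
[H_i\circ H_j]=l_{-\al_j}(H_i)H_j
+q_j\,\hat\al_j(H_i)\,[X_{\al_j}\circ X_{-\al_j}].
\end{equation}
Thus $f_{ijk}:=B([H_i\circ H_j],H_k)$ is given by
\begin{equation}\label{f}
f_{ijk}=l_{-\al_j}(H_i)B_{jk}+B_{ij}\,l_{\al_j}(H_k).
\end{equation}
By \eqref{assoc}, $f_{ijk}=f_{jki}$. For distinct indices, \eqref{f} vanishes
unless $i\sim j\sim k$, and in that case it equals
$[d_j]_qB_{ij}B_{jk}(q^{m_{jk}}-q^{-m_{ji}})$. But then $f_{jki}=0$, because
the diagram has no triangles. So $f_{ijk}=0$ for distinct indices, and $f$ is
totally symmetric. For $i\sim j$, \eqref{f} gives
\[
f_{iij}=(q-q^{-1})B_{ij}\,[m_{ij}+d_i]_q,\qquad
f_{iji}=(q-q^{-1})B_{ij}\,[a_{ij}]_i[m_{ji}]_q .
\]
The symmetry of $f$ therefore implies
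\begin{equation}\label{rules}
m_{ij}+d_i=a_{ij}m_{ji}\quad(i\sim j),\qquad
m_{ji}=-m_{jk}\quad(i\sim j\sim k,\ i\ne k).
\end{equation}

\para{10}
Paragraphs 4 to 9 prove the following.

\begin{theorem}\label{thm1}
Let $g$ be simple of rank at least two. Every Chevalley basis of $g$ lifts to
a basis $X_\al,H_i$ of $\Lq(g)$ in which
\begin{gather*}
[X_\al\circ X_\be]=\begin{cases}
q^{\si(\al,\be)}[N_{\al\be}]_q\,X_{\al+\be}&\text{if }\al+\be\in R,\\[1mm]
q^{-(\rho,\al)}[d_\al]_q^{-1}\sum_kl_\al(H_k)H^k&\text{if }\al+\be=0,\\[1mm]
0&\text{otherwise,}
\end{cases}\\[1mm]
[H_i\circ X_\al]=l_\al(H_i)X_\al,\qquad
[X_\al\circ H_i]=l_{-\al}(H_i)X_\al,\qquad
[H_i\circ H_j]=\sum_kf_{ijk}H^k .
\end{gather*}
Here $\si$ is given by Definition \ref{defsigma}, and the $H^k$ are dual to
the $H_k$ for the form \eqref{killing}. With $p_\pm=p_{\pm\al_i}(\al)$, the
quantum roots for $\al\ne\pm\al_i$ are
\[
l_\al(H_i)=q^{(\al,\al_i)/2}\Big(q^{\si(-\al_i,\al)}[p_-]_i[p_++1]_i
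-q^{\si(\al_i,\al)}[p_+]_i[p_-+1]_i\Big),
\]
where a term containing $[0]_i$ is omitted. With
$m_{ij}=\si(\al_j,\al_i)+\frac12(\al_i,\al_j)$ and $m_i=|m_{ij}|$ for any
$j\sim i$, the remaining values are
\[
l_{\pm\al_i}(H_i)=\pm q_i^{\pm1}(q^{m_i}+q^{-m_i}).
\]
The $f_{ijk}$ are totally symmetric and vanish except for
\[
f_{iii}=(q_i-q_i^{-1})(q^{m_i}+q^{-m_i})B_{ii},\qquad
f_{iij}=(q-q^{-1})[m_{ij}+d_i]_q\,B_{ij}\quad(i\sim j)
\]
and their permutations.
\end{theorem}

We add some comments on these formulas.
\begin{enumerate}
\item For simply-laced $g$ we have $\ka_\de(\al)=\max(0,-(\al,\de))$. Then
$\si_\de(\al,\be)$ is $1$ if $(\al,\de)<0<(\be,\de)$, is $-1$ if
$(\be,\de)<0<(\al,\de)$, and is $0$ otherwise. This is \eqref{count}.

\item For $sl_n$ and $\al=\ep_i-\ep_j$, $\be=\ep_j-\ep_l$, the roots with
$(\al,\de)<0<(\be,\de)$ are the $\ep_j-\ep_k$. Hence
$\si(\al,\be)=(n+1)/2-j$. Rescaling by $\frac12\{n/2\}$ gives the constant
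$\frac12q^{1/2-j}(1+q^n)$ of \cite{DHGZ}.

\item The $m_{ij}$ can be read off from the Dynkin diagram. By \eqref{rules},
$m_{ij}=0$ if $i$ is a branch node, and $m_{ij}=1$ if $\al_i$ is longer than
$\al_j$. In type $A$ one uses $m_{\tau i,\tau j}=m_{ij}$ instead. The rules
\eqref{rules} then give all the other values. In types $D$ and $E$, $m_i$ is
the distance from $i$ to the branch node. One has $m_{ij}=m_i$ if $j$ is
farther from that node than $i$, and $m_{ij}=-m_i$ otherwise. (For $E_8$ this
distance already appears in \cite{ZJ}.) In the other types, numbered as in
\cite{Bou},
\[
\begin{array}{c|ccccc}
&A_{n-1}&B_n&C_n&F_4&G_2\\ \hline
m_{i,i+1}&i-n/2&\ 3-2(n-i)\ &\ i-n-2\ &\ -1,\,1,\,3\ &-4
\end{array}
\]
and $m_{i+1,i}=(\al_i,\al_{i+1})-m_{i,i+1}$.

\item Our basis is Lusztig's canonical basis, up to signs and a common factor.
By paragraph 8, the $q$-antisymmetry $[a^q\circ b^q]=-[b\circ a]^q$ holds for
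the conjugation which fixes it.
\end{enumerate}

\para{11}
We turn to the way in which quantum roots add. Let $\al$ and $\al+\al_i$ be
roots. Applying $x_i^+$ to $[H\circ X_\al]=l_\al(H)X_\al$ and using
\eqref{main}, we get
\begin{equation}\label{step}
l_{\al+\al_i}=l_\al+q^{c_i(\al)}\,\hat\al_i,\qquad
c_i(\al):=\si(\al_i,\al)-\tfrac12(\al,\al_i).
\end{equation}
By \eqref{step} and \eqref{simple}, $l_\al-l_{s_i\al}$ is always a multiple of
$\hat\al_i$. If $X_\al$ is the top of its $i$-string, \eqref{WE} gives
$l_{s_i\al}(H_i)=-q_i^{-2}l_\al(H_i)$. This fixes the multiple, and we obtain
the deformed reflection
\begin{equation}\label{reflect}
l_{s_i\al}=l_\al-q_i^{-1}l_\al(H_i)\,\hat\al_i
\qquad\text{if }\al+\al_i\notin R\cup\{0\}.
\end{equation}
For the highest root, Theorem \ref{thm1} shows that $l_\psi(H_i)$ is
$\hat\psi(H_i)$ times a power of $q$. Lemma \ref{first} gives
$l_\psi(H_i)\equiv\psi(h_i)+\frac t2\sum_{\de>0}(\psi,\de)\de(h_i)$ modulo
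$t^2$. Since $\sum_{\de>0}(\psi,\de)\de=dh^\vee\psi$, it follows that
\begin{equation}\label{top}
l_{\pm\psi}=\pm q^{\pm M}\hat\psi,\qquad M:=\tfrac12\,d\,h^\vee .
\end{equation}

\begin{theorem}\label{thm2}
Let $a_\al=(l_\al+r_\al)/2$. The relation $a_{\al+\be}=a_\al+a_\be$ holds for
all roots $\al,\be$ with $\al+\be\in R$ if and only if $g$ is of type $A$.
\end{theorem}

\begin{proof}
By \eqref{right}, \eqref{simple} and \eqref{step},
\begin{equation}\label{defect}
a_{\al+\al_i}-a_\al-a_{\al_i}
=\tfrac12\big(\{c_i(\al)\}-\{m_i\}\big)\hat\al_i .
\end{equation}
For $sl_n$, comment 2 gives $c_i(\al)=\pm(n/2-i)=\pm m_i$. So \eqref{defect}
always vanishes. As $a_{-\al}=-a_\al$, induction on the height shows that
$a_\al$ is linear in $\al$. This is the result of \cite{DHGZ}.

In the other types let $i$ be the node with $(\psi,\al_i)=d$, and let $V$ be
the $i$-string of $X_\psi$. Equations \eqref{WE} and \eqref{top} give
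$c_V=q^{M-d_i}$, and then \eqref{cV} gives $c_i(\psi-\al_i)=M-d$. From
comment 3 we have
\[
\begin{array}{c|cccccccc}
&B_n\ (n\ge3)&C_n\ (n\ge2)&D_n\ (n\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
M-d&2n-3&n-1&n-2&5&8&14&7&3\\
m_i&|2n-7|&n+1&n-4&1&2&4&1&1
\end{array}
\]
The two rows never agree, so \eqref{defect} is non-zero for $\al=\psi-\al_i$.
\end{proof}

\para{12}
The dual basis in Theorem \ref{thm1} involves the inverse of the matrix
$(B_{ij})$. It can be eliminated. The form $B$ identifies $\hat\al_i$ with
$[d_i]_qH_i$, so \eqref{step} and \eqref{simple} read
\begin{equation}\label{Ystep}
Y_{\al+\al_i}-Y_\al=q^{c_i(\al)}[d_i]_qH_i,\qquad
Y_{\al_i}-Y_{-\al_i}=\{m_i\}[d_i]_qH_i .
\end{equation}
By \eqref{top} we have $q^{M}Y_{-\psi}+q^{-M}Y_\psi=0$, and therefore
\begin{equation}\label{Y}
\{M\}\,Y_\al=q^{M}(Y_\al-Y_{-\psi})-q^{-M}(Y_\psi-Y_\al).
\end{equation}
Every root $\al$ lies on a chain from $-\psi$ to $\psi$ made of steps
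$\be\to\be+\al_j$ and one step $-\al_i\to\al_i$. The two differences in
\eqref{Y} are the sums of the terms \eqref{Ystep} over the steps below and
above $\al$. With \eqref{XX} and \eqref{HH} this expresses all brackets
directly in the basis $X_\al,H_i$.

Let $\cZ=\ZZ[q^{\pm1/2}]$, a unique factorization domain, and let $D\in\cZ$ be
a least common denominator of the structure constants in this basis. The
product $D\,[a\circ b]$ makes the $\cZ$-span of the basis into an algebra over
$\cZ$. Given a field $\FF$ and a value $q^{1/2}\in\FF^\times$, we write
$L_\FF$ for its specialization. We call $L_\FF$ simple if it has no two-sided
ideals other than $0$ and itself.

\begin{theorem}\label{thm3}
a) $D$ divides $q^{dh^\vee/2}+q^{-dh^\vee/2}$.

\noindent b) For any field $\FF$ and any $q^{1/2}\in\FF^\times$, the algebra
$L_\FF$ is simple if and only if $\Theta:=[d]_q\det([a_{ij}]_i)$ is non-zero
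in $\FF$.
\end{theorem}

\begin{proof}
a) The constants in \eqref{main} and the $l_\al(H_i)$ lie in $\cZ$. Let
$\Lambda$ be the $\cZ$-span of the $H_i$. By \eqref{XX}, \eqref{HH} and
\eqref{Y}, it suffices to show that $Y_\al-Y_{\pm\psi}\in[d_\al]_q\Lambda$.
For short $\al$ this follows from \eqref{Ystep}. If $\al$ is long and
$\al(h_i)>0$, then \eqref{reflect} gives
$Y_\al-Y_{s_i\al}=q_i^{-1}l_\al(H_i)[d_i]_qH_i$. Here either $d_i=d$, or else
$d_i=1$ and $\al(h_i)=d$, in which case $l_\al(H_i)$ is $[d]_q$ times a power
of $q$. So $Y_\al-Y_{s_i\al}\in[d]_q\Lambda$. The long roots form a single
$W$-orbit, and the claim follows.

b) The form $[d]_qB$ has values in $\cZ$ on the basis, so it specializes to a
form on $L_\FF$ satisfying \eqref{assoc}. Its left and right radicals coincide
by \eqref{killing}. The radical is an ideal by \eqref{assoc}, and it does not
contain $X_\psi$. If $[d]_q=0$, it contains the short root vectors. If
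$[d]_q\ne0$ and $\det([a_{ij}]_i)=0$, it contains a non-zero element of $\cH$.
So $L_\FF$ is not simple when $\Theta=0$.

Now let $\Theta\neq0$. The structure constants lie in $\cZ[\Theta^{-1}]$, so
$D$ divides a power of $\Theta$. Hence $D\ne0$ in $\FF$, and we may use the
bracket of Theorem \ref{thm1} itself. We may also assume that $\FF$ is
algebraically closed. Suppose that there is a non-zero proper ideal. The ideals
of its dimension form a closed subset of a Grassmannian, on which the torus
$\mathrm{Hom}(\ZZ R,\FF^\times)$ acts. By Borel's fixed point theorem, one of
them, say $I$, is spanned by weight vectors.

If $I\subset\cH$, all $l_\al$ vanish on $I$. Then all $\hat\al_i$ vanish on $I$
by \eqref{step}, which contradicts $\det([a_{ij}]_i)\ne0$. So $I$ contains some
$X_\al$. By \eqref{main} it then contains $X_\be$ whenever $\be-\al\in R$ and
$|N_{\be-\al,\al}|\in\{1,d\}$. Such steps lead from any root to any other. For
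$d\le2$ the condition on $N$ is automatic. Steps by simple roots then join the
positive roots to $\psi$ and the negative roots to $-\psi$, and $\al_i$ is
joined to $-\al_j$ when $i\sim j$. For $G_2$ the steps between roots at an
angle of $30^\circ$ suffice. Thus $I$ contains all $X_\al$, hence all $Y_\al$
by \eqref{XX}, hence all $H_i$ by \eqref{Ystep}. This contradicts
$I\ne L_\FF$.
\end{proof}

\noindent{\bf Remark:} For $sl_n$ the polynomial in a) is, up to a unit, the
factor $1+q^n$ in the structure constants of \cite{DHGZ}. It cannot be reduced
in general. For $C_n$ one has $M=n+1$, and \eqref{top} gives
\[
[X_\psi\circ X_{-\psi}]=\frac{q^{M-(\rho,\psi)}}{\{n+1\}}
\sum_{k=1}^n\{n+1-k\}H_k ,
\]
in which the numerators $\{1\}$ and $\{2\}$ have no common factor.

\para{13}
Finally we remove the restriction on $g$ made in paragraph 2. For $sl_2$ we
have $L=V_1$, and the bracket is a multiple of the map described at the start
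of paragraph 8. After a rescaling, the formulas of Theorem \ref{thm1} hold
with $m_1=0$.

Let $g$ be reductive, with $\tau$ acting as $-1$ on the centre, as it does for
$gl_n$ in \cite{DHGZ}. The module $\Lq(g)$ is then a direct sum of
$\tau$-stable summands: one adjoint module for each simple ideal, and trivial
modules on which $\tau=-1$. For two summands $L',L''$ the bracket is a module
map $L'\ot L''\to L''$. If $L'$ belongs to a simple ideal $g'$ and
$L''\ne L'$, this map vanishes, since $U_q(g')$ acts trivially on $L''$. If
$L'$ is trivial, its elements act on $L''$ by scalars, and these vanish
because the bracket commutes with $\tau$. On each adjoint summand the bracket
has the properties listed in paragraph 3, which are all that we have used. So
$\Lq(g)$ is the direct sum of an algebra with zero product and of the algebras
of Theorem \ref{thm1}, one for each simple ideal of $g$.

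\begin{thebibliography}{99}

\bibitem{Bou} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 4, 5
et 6, Hermann, Paris, 1968.

\bibitem{Che} C. Chevalley, {\it Sur certains groupes simples}, T\^ohoku
Math. J. {\bf 7} (1955) 14--66.

\bibitem{DGG} G.W. Delius, C. Gardner and M.D. Gould, {\it The structure of
quantum Lie algebras for the classical series $B_l$, $C_l$ and $D_l$},
q-alg/9706029.

\bibitem{DG} G.W. Delius and M.D. Gould, {\it Quantum Lie algebras, their
existence, uniqueness and $q$-antisymmetry}, q-alg/9605025.

\bibitem{DH} G.W. Delius and A. H\"uffmann, {\it On quantum Lie algebras and
quantum root systems}, q-alg/9506017.

\bibitem{DHGZ} G.W. Delius, A. H\"uffmann, M.D. Gould and Y.-Z. Zhang,
{\it Quantum Lie algebras associated to $U_q(gl_n)$ and $U_q(sl_n)$},
q-alg/9508013.

\bibitem{Dri} V.G. Drinfeld, {\it Quantum groups}, Proc. ICM Berkeley 1986,
798--820.

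\bibitem{Geck} M. Geck, {\it On Lusztig's canonical bases of simple Lie
algebras}, arXiv:2602.19632.

\bibitem{GL} M. Geck and A. Lang, {\it Canonical structure constants for
simple Lie algebras}, arXiv:2404.07652.

\bibitem{Jim} M. Jimbo, {\it A $q$-difference analogue of $U(g)$ and the
Yang--Baxter equation}, Lett. Math. Phys. {\bf 10} (1985) 63--69.

\bibitem{Lus} G. Lusztig, {\it The canonical basis of the quantum adjoint
representation}, J. Comb. Algebra {\bf 1} (2017) 45--57, arXiv:1602.07276.

\bibitem{ZJ} P. Zinn-Justin, {\it The trigonometric $E_8$ $R$-matrix},
arXiv:2004.02044.

\end{thebibliography}

\end{document}
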